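\documentclass[oneside,abstracton]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\sln}{\operatorname{SL}(n)}
\newcommand{\s}[2]{\langle #1,#2\rangle}
\newcommand{\M}{\mathrm M}
\newcommand{\hM}{\hat{\mathrm M}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{$\sln$-Covariant $L_p$-Minkowski Valuations:\\ A Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
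\maketitle

\begin{abstract}
A short and self-contained proof is given of Parapatits' classification of continuous $\sln$-covariant $L_p$-Minkowski valuations. Bodies in a linear hyperplane are collapsed to segments, and the $L_p$-moment integrals arise as limits of Riemann sums.
\end{abstract}

\section{Introduction}

Let $\cK^n$ be the space of convex bodies (nonempty compact convex sets) in $\R^n$ with the Hausdorff metric, and let $\cK^n_o$ consist of those that contain the origin $o$. A map $\Phi$ from one of these spaces to an abelian monoid is a \emph{valuation} if
\[
 \Phi(K\cup L)+\Phi(K\cap L)=\Phi K+\Phi L
\]
whenever $K$, $L$ and $K\cup L$ belong to its domain. Since Hadwiger's characterization of the intrinsic volumes (see \cite{Schneider}), many constructions of convex geometry have been identified as the only valuations with given symmetries.

Here the monoid is $\cK^n_o$ with $L_p$-addition, where $1<p<\infty$. In terms of the support function $h(K,u)=\max_{y\in K}\s yu$, this addition is given by
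\[
 h(K+_pL,\cdot)^p=h(K,\cdot)^p+h(L,\cdot)^p .
\]
The resulting valuations are the \emph{$L_p$-Minkowski valuations}. We consider those that are \emph{$\sln$-covariant}, meaning that $\Phi(\phi K)=\phi\Phi K$ for $\phi\in\sln$. Write $K_o=\conv(K\cup\{o\})$ and $a_\pm=\max(\pm a,0)$. The basic examples are $K\mapsto\pm K_o$, the $L_p$-moment body operators $\M_p^\pm$, and their variants $\hM_p^\pm$, where
\[
 h(\M_p^\pm K,u)^p=\int_K\s yu_\pm^p\,dy,\qquad
 h(\hM_p^\pm K,u)^p=\int_{K_o\setminus K}\s yu_\pm^p\,dy .
\]

Ludwig \cite{Ludwig} classified the continuous covariant valuations on $\cK^n_o$ that are also homogeneous. For $p=1$, Wannerer \cite{Wannerer} passed to the domain $\cK^n$, and Haberl \cite{Haberl} dispensed with homogeneity on $\cK^n_o$. For $p>1$ the complete answer is given by the following two theorems of Parapatits \cite{Parapatits}.

\begin{thmA}
For $n\ge3$, the continuous $\sln$-covariant $L_p$-Minkowski valuations $\Phi\colon\cK^n_o\to\cK^n_o$ are exactly the maps
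\[
 \Phi K=c_1\M_p^+K+_pc_2\M_p^-K+_pc_3K+_pc_4(-K)
\]
with $c_1,\dots,c_4\ge0$.
\end{thmA}

\begin{thmB}
For $n\ge3$, the continuous $\sln$-covariant $L_p$-Minkowski valuations $\Phi\colon\cK^n\to\cK^n_o$ are exactly the maps
\[
 \Phi K=c_1\M_p^+K+_pc_2\M_p^-K+_pc_3\hM_p^+K+_pc_4\hM_p^-K+_pc_5K_o+_pc_6(-K_o)
\]
with $c_1,\dots,c_6\ge0$.
\end{thmB}

The proof in \cite{Parapatits} treats lower-dimensional polytopes by induction on the dimension. This requires a separate classification in the plane, where discontinuous valuations have to be constructed and then excluded. On simplices it solves a functional equation by a second induction, on the number of nonzero coordinates of $u$, with cases according to their signs. The scheme is carried out once for each theorem. Later, Li and Leng \cite{LiLeng} removed the continuity assumption on polytopes containing the origin, and Li \cite{Li} classified covariant function-valued valuations. These more general results also pass through families of discontinuous valuations, and \cite{Li} again uses the induction on coordinates.

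The proof below needs neither of the two inductions and no discontinuous valuation. It rests on two observations.
\begin{enumerate}
\item A body in a linear hyperplane can be collapsed to a segment by maps in $\sln$ that preserve the height $\s\cdot u$. By continuity, this settles all such bodies at once.
\item If the vertices of a simplex have distinct heights, one cut divides it into two simplices that each have two vertices of equal height. For what remains of the valuation after the first step, this gives linear dependence on the determinant of the vertices. The sum over a fine triangulation is then a Riemann sum for a moment integral.
\end{enumerate}
This proves Theorem B, and Theorem A follows by composition with $K\mapsto K_o$. No classification theorem is quoted. The continuity assumed in Theorems A and B is used from the start, so we do not reprove the variants for polytopes under weaker regularity assumptions in \cite{Parapatits,LiLeng,Li}.

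Several ingredients come from earlier work. Letting linear maps degenerate to a projection is how Gardner, Hug and Weil \cite[Lemma 4.1]{GHW} treat continuous $\operatorname{GL}(n)$-covariant operations. Cutting a simplex through a point of an edge, and the resulting appearance of Cauchy's equation, are standard in this subject \cite{Ludwig,Haberl,Parapatits}. A form of Lemma~\ref{lem:det} is proved by the induction on coordinates in \cite[Section 5]{Li}. Composition with $K\mapsto K_o$ is used in \cite{Wannerer,Li}. From \cite{Parapatits} we keep the subtraction of known valuations, the scaling argument for the signs of the constants, and the test triangle in Lemma~\ref{lem:flat}.

\section{Background Material}

Throughout, $n\ge3$ and $p>1$. We use only elementary facts on convex bodies, for which see \cite{Schneider}. The standard basis of $\R^n$ is $e_1,\dots,e_n$, and
\[
 e=e_1+\dots+e_n,\qquad T=\conv\{e_1,\dots,e_n\}.
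\]
We call a convex body \emph{flat} if it lies in a hyperplane through $o$. Every body of dimension at most $n-2$ is flat, and if $K$ is flat, then so is $K_o$.

The three facts in this section are well known, and we include their short proofs. First, if $K$, $L$ and $K\cup L$ are convex bodies, then
\begin{equation}\label{eq:hull}
 (K\cup L)_o=K_o\cup L_o,\qquad (K\cap L)_o=K_o\cap L_o .
\end{equation}
Indeed, $K_o$ is the union of the segments $[o,y]$ with $y\in K$, so only the inclusion $K_o\cap L_o\subseteq(K\cap L)_o$ needs an argument. If $y\in K_o\cap L_o$ and $y\neq o$, then $ay\in K$ and $by\in L$ for some $a,b\ge1$. The segment $[ay,by]\subseteq K\cup L$ is connected, so it meets $K\cap L$, and $y\in(K\cap L)_o$.

The second fact is an easy case of Volland's extension theorem \cite{Volland}.

\begin{lemma}\label{lem:add}
Let $\mu$ be a real valuation on the polytopes in a $d$-dimensional affine space, vanishing on those of dimension less than $d$. If $P,P_1,\dots,P_m$ are $d$-polytopes in this space and $\one_P=\sum_ja_j\one_{P_j}$ almost everywhere, then $\mu(P)=\sum_ja_j\mu(P_j)$.
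\end{lemma}

\begin{proof}
The facet hyperplanes of all these polytopes divide the space into closed $d$-dimensional cells. Cutting by the hyperplanes one after another shows that the value of $\mu$ on each of the polytopes is the sum of its values on the cells contained in it. For each cell $C$, the sum of the $a_j$ with $C\subseteq P_j$ is $1$ if $C\subseteq P$ and $0$ otherwise.
\end{proof}

Third, let $P$ be an $n$-polytope. For a facet $Q$ with outer normal $v$, let $\sigma_Q$ be the sign of $h(P,v)$. Then
\begin{equation}\label{eq:cones}
 \one_P=\sum_Q\sigma_Q\one_{Q_o}\quad\text{almost everywhere},
\end{equation}
where $Q$ runs over the facets that are not flat. Indeed, a generic ray from $o$ that meets $P\setminus\{o\}$ leaves $P$ through one facet with $\sigma_Q=1$. It either starts in $P$ or enters through one facet with $\sigma_Q=-1$, and it meets no other facet in the sum.

\section{$\sln$-Covariance}

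Let $\cV$ be the vector space of continuous functions $Z\colon\cK^n\times\R^n\to\R$ such that each $Z(\cdot,u)$ is a valuation and
\[
 Z(\phi K,u)=Z(K,\phi^tu),\qquad Z(K,su)=s^pZ(K,u)
\]
for $\phi\in\sln$ and $s\ge0$. A map $\Phi\colon\cK^n\to\cK^n_o$ is a continuous $\sln$-covariant $L_p$-Minkowski valuation precisely when $h(\Phi K,u)^p$ belongs to $\cV$. The map $K\mapsto K_o$ is continuous, commutes with linear maps and satisfies \eqref{eq:hull}. Hence, for $Z\in\cV$, the function
\[
 Z_o(K,u):=Z(K_o,u)
\]
also belongs to $\cV$.

Let $Z_1,\dots,Z_6$ be the $p$-th powers of the support functions of
\[
 \M_p^+K,\quad \M_p^-K,\quad \hM_p^+K,\quad \hM_p^-K,\quad K_o,\quad -K_o,
\]
in this order. The first four bodies exist because the $p$-th roots of their defining integrals are sublinear in $u$, by Minkowski's inequality. The integrals $Z_1$ and $Z_2$ clearly belong to $\cV$, and hence so do $Z_3=(Z_1)_o-Z_1$ and $Z_4=(Z_2)_o-Z_2$. If $K\cup L$ is convex, the support functions of $K\cup L$ and $K\cap L$ are the maximum and the minimum of those of $K$ and $L$. Thus $Z_5(K,u)=h(K,u)_+^p$ and $Z_6(K,u)=h(K,-u)_+^p$ belong to $\cV$ as well. So all maps listed in Theorems A and B have the stated properties, and it remains to show that there are no others.

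We begin by showing that on a flat body only the smallest and the largest height matter.

\begin{lemma}\label{lem:collapse}
Let $Z\in\cV$, and put $f(a,b)=Z([ae_1,be_1],e_1)$ for $a\le b$. If $K$ is flat and $u\in\R^n$, then
\[
 Z(K,u)=f(a,b),\qquad\text{where }[a,b]=\{\s yu:y\in K\}.
\]
\end{lemma}

\begin{proof}
Let $H$ be a linear hyperplane containing $K$. Both sides are continuous in $u$, so we may assume that $u\notin H^\perp$. Choose $v_1\in H$ with $\s{v_1}u=1$, a basis $v_2,\dots,v_{n-1}$ of $H\cap u^\perp$, and $v_n\in u^\perp\setminus H$, scaled so that the matrix $\phi=(v_1,\dots,v_n)$ has determinant $1$. Replacing $(K,u)$ by $(\phi^{-1}K,\phi^tu)$ changes neither side. We may therefore assume that $K\subseteq e_n^\perp$ and $u=e_1$.

The maps $\phi_\varepsilon=\diag(1,\varepsilon,\dots,\varepsilon,\varepsilon^{2-n})\in\sln$ satisfy $\phi_\varepsilon^te_1=e_1$, and $\phi_\varepsilon K\to[ae_1,be_1]$ as $\varepsilon\downarrow0$. Hence $Z(K,e_1)=Z(\phi_\varepsilon K,e_1)\to f(a,b)$.
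\end{proof}

\begin{lemma}\label{lem:flat}
Let $Z\in\cV$ be nonnegative and convex in $u$. Then there are $\alpha,\beta\ge0$ such that $Z=\alpha Z_5+\beta Z_6$ on flat bodies.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:collapse} and the homogeneity in $u$, we have $f(sa,sb)=s^pf(a,b)$ for $s\ge0$. The valuation property gives
\[
 f(a,c)+f(b,b)=f(a,b)+f(b,c)\qquad(a\le b\le c).
\]
Put $\alpha=f(0,1)\ge0$, $\beta=f(-1,0)\ge0$, $\gamma=f(1,1)-\alpha$ and $\delta=f(-1,-1)-\beta$. Applying the last identity to the numbers $0,a,b$ in increasing order, we obtain
\begin{equation}\label{eq:f}
 f(a,b)=
 \begin{cases}
  \alpha b^p+\gamma a^p, & 0\le a\le b,\\
  \alpha b^p+\beta|a|^p, & a\le0\le b,\\
  \delta|b|^p+\beta|a|^p, & a\le b\le0.
 \end{cases}
\end{equation}
The triangle $D=\conv\{e_1,e_2,e_1+e_2\}$ is flat, since $n\ge3$. For $0\le\lambda\le1$ let $u_\lambda=\lambda e_1+(1-\lambda)e_2$ and $g(\lambda)=\min(\lambda,1-\lambda)^p$. By Lemma~\ref{lem:collapse} and \eqref{eq:f},
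\[
 Z(D,u_\lambda)=\alpha+\gamma g(\lambda),\qquad Z(D,-u_\lambda)=\beta+\delta g(\lambda).
\]
Both expressions must be convex in $\lambda$. But $g$ is not convex, since $g(0)=g(1)=0<g(\frac12)$, and it is not concave, since $p>1$. Hence $\gamma=\delta=0$. Now \eqref{eq:f} reads $f(a,b)=\alpha b_+^p+\beta a_-^p$, and Lemma~\ref{lem:collapse} gives the assertion.
\end{proof}

\section{Main Results on $\cK^n$}

Following \cite{Parapatits}, we call $Z\in\cV$ \emph{almost simple} if it vanishes on flat bodies. The functions $Z_1,\dots,Z_4$ are almost simple, and we show that they span all such functions.

\begin{lemma}\label{lem:det}
If $Z\in\cV$ is almost simple and $A$ is an $n\times n$ matrix with $\det A>0$, then
\[
 Z(AT,u)=\det A\cdot Z(T,A^tu)\qquad\text{for all }u\in\R^n.
\]
\end{lemma}

\begin{proof}
For $s>0$ and $x\in\R^n$ put $F(s,x)=Z(s^{1/n}T,s^{-1/n}x)$. Since $(\det A)^{-1/n}A\in\sln$,
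\[
 Z(AT,u)=F(\det A,A^tu).
\]
So we have to show that $F(s,x)=sF(1,x)$.

Given $s$ and $x$, choose $A$ and $u$ with $\det A=s$ and $A^tu=x$. The columns $v_1,\dots,v_n$ of $A$ are the vertices of $AT$, and $x_i=\s{v_i}u$ are their heights. Let $i\ne j$, $0<\lambda<1$ and $w=(1-\lambda)v_i+\lambda v_j$. Replacing $v_j$ by $w$, or $v_i$ by $w$, yields matrices with determinants $\lambda s$ and $(1-\lambda)s$, respectively. The two corresponding simplices have union $AT$ and flat intersection. Therefore
\begin{equation}\label{eq:cut}
 F(s,x)=F(\lambda s,x')+F((1-\lambda)s,x''),
\end{equation}
where $x'$ and $x''$ arise from $x$ on replacing $x_j$ and $x_i$, respectively, by $(1-\lambda)x_i+\lambda x_j$.

If $x$ has two equal coordinates $x_i=x_j$, then $x'=x''=x$ for every $\lambda$. By \eqref{eq:cut}, the continuous function $F(\cdot,x)$ is additive on $(0,\infty)$, and hence linear.

Otherwise, since $n\ge3$, there are three coordinates $x_i<x_k<x_j$. Choose $\lambda$ with $(1-\lambda)x_i+\lambda x_j=x_k$. Then $x'$ and $x''$ each have two equal coordinates, so the right side of \eqref{eq:cut} is linear in $s$.
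\end{proof}

\begin{lemma}\label{lem:riemann}
Let $Z\in\cV$ be almost simple, and let $Q$ be an $(n-1)$-polytope whose affine hull has distance $r>0$ from $o$. Then
\[
 Z(Q,u)=(n-1)!\,r\int_QZ(T,\s yu\,e)\,dy\qquad\text{for all }u\in\R^n,
\]
where $dy$ denotes $(n-1)$-dimensional volume.
\end{lemma}

\begin{proof}
Triangulate $Q$ into $(n-1)$-simplices $S_j$ of diameter at most $\varepsilon$. Ordering the vertices suitably, write $S_j=A_jT$ with
\[
 \det A_j=n!\vol_n((S_j)_o)=(n-1)!\,r\vol_{n-1}(S_j).
\]
Polytopes of dimension at most $n-2$ are flat, so Lemma~\ref{lem:add} applies to $Z(\cdot,u)$ in the affine hull of $Q$. Together with Lemma~\ref{lem:det}, it gives
\[
 Z(Q,u)=(n-1)!\,r\sum_j\vol_{n-1}(S_j)\,Z(T,A_j^tu).
\]
The coordinates of $A_j^tu$ are the heights of the vertices of $S_j$. For every $y\in S_j$ they differ from $\s yu$ by at most $\varepsilon\|u\|$. Since $Z(T,\cdot)$ is uniformly continuous on bounded sets, the sum tends to the integral as $\varepsilon\downarrow0$.
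\end{proof}

Consider the four pairs
\[
 (K_1,u_1)=(T_o,e),\quad (K_2,u_2)=(T_o,-e),\quad (K_3,u_3)=(T,e),\quad (K_4,u_4)=(T,-e),
\]
and put $\kappa=\int_{T_o}\s ye^p\,dy>0$. Since $\s\cdot e\ge0$ on $T_o$ and $\vol_n(T)=0$,
\begin{equation}\label{eq:dual}
 Z_i(K_i,u_i)=\kappa,\qquad Z_i(K_j,u_j)=0\qquad(1\le i,j\le4,\ i\ne j).
\end{equation}

\begin{theorem}\label{thm:simple}
Every almost simple $Z\in\cV$ is a linear combination of $Z_1,\dots,Z_4$.
\end{theorem}

\begin{proof}
By \eqref{eq:dual}, after subtracting such a combination we may assume that $Z$ vanishes at the four pairs. We show that $Z=0$.

Both $Z$ and $Z_o$ are almost simple, and by homogeneity $Z(T,\cdot)$ and $Z_o(T,\cdot)$ vanish on the line $\R e$. Lemma~\ref{lem:riemann}, applied to $Z$ and to $Z_o$, gives
\[
 Z(Q,u)=Z(Q_o,u)=0
\]
for all $u$ and all $(n-1)$-polytopes $Q$ that are not flat. In particular, $Z$ vanishes on all polytopes of dimension less than $n$. For an $n$-polytope $P$, Lemma~\ref{lem:add} and \eqref{eq:cones} now yield
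\[
 Z(P,u)=\sum_Q\sigma_QZ(Q_o,u)=0.
\]
Polytopes are dense in $\cK^n$, so $Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\Phi\colon\cK^n\to\cK^n_o$ be a continuous $\sln$-covariant $L_p$-Minkowski valuation. The function $Z(K,u)=h(\Phi K,u)^p$ belongs to $\cV$, and it is nonnegative and convex in $u$. By Lemma~\ref{lem:flat} there are $d_5,d_6\ge0$ such that $Z-d_5Z_5-d_6Z_6$ is almost simple. By Theorem~\ref{thm:simple},
\[
 Z=d_1Z_1+\dots+d_6Z_6
\]
with real $d_1,\dots,d_4$. As functions of $K$, the first four terms are homogeneous of degree $n+p$ and the last two of degree $p$. Hence \eqref{eq:dual} gives
\[
 \kappa d_i=\lim_{s\to\infty}s^{-n-p}Z(sK_i,u_i)\ge0\qquad(1\le i\le4).
\]
Thus $\Phi$ has the stated form, with $c_i=d_i^{1/p}$.
\end{proof}

\begin{remark}
The assumption $n\ge3$ was needed twice: the triangle in Lemma~\ref{lem:flat} has to be flat, and the simplex in Lemma~\ref{lem:det} has to have a vertex of intermediate height.
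\end{remark}

\section{Main Results on $\cK^n_o$}

\begin{proof}[Proof of Theorem A]
Let $\Phi\colon\cK^n_o\to\cK^n_o$ be a continuous $\sln$-covariant $L_p$-Minkowski valuation. By \eqref{eq:hull}, the map $K\mapsto\Phi(K_o)$ is such a valuation on $\cK^n$, so it has the form given in Theorem B. For $K\in\cK^n_o$ we have $K_o=K$ and $\hM_p^\pm K=\{o\}$, and the four remaining terms are those of Theorem A.
\end{proof}

\begin{thebibliography}{9}

\bibitem{GHW}
R.~J. Gardner, D.~Hug and W.~Weil.
Operations between sets in geometry.
\emph{J. Eur. Math. Soc.} 15 (2013), 2297--2352.

\bibitem{Haberl}
C.~Haberl.
Minkowski valuations intertwining the special linear group.
\emph{J. Eur. Math. Soc.} 14 (2012), 1565--1597.

\bibitem{Li}
J.~Li.
$\sln$ covariant function-valued valuations.
\emph{Adv. Math.} 377 (2021), 107462. arXiv:2112.10579.

\bibitem{LiLeng}
J.~Li and G.~Leng.
$L_p$ Minkowski valuations on polytopes.
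\emph{Adv. Math.} 299 (2016), 139--173.

\bibitem{Ludwig}
M.~Ludwig.
Minkowski valuations.
\emph{Trans. Amer. Math. Soc.} 357 (2005), 4191--4213.

\bibitem{Parapatits}
L.~Parapatits.
$\sln$-covariant $L_p$-Minkowski valuations.
\emph{J. London Math. Soc.} 89 (2014), 397--414. arXiv:1209.3980.

\bibitem{Schneider}
R.~Schneider.
\emph{Convex Bodies: The Brunn--Minkowski Theory}.
Second expanded edition, Cambridge University Press, 2014.

\bibitem{Volland}
W.~Volland.
Ein Fortsetzungssatz f\"ur additive Eipolyederfunktionale im euklidischen Raum.
\emph{Arch. Math.} 8 (1957), 144--149.

\bibitem{Wannerer}
T.~Wannerer.
$\operatorname{GL}(n)$ equivariant Minkowski valuations.
\emph{Indiana Univ. Math. J.} 60 (2011), 1655--1672.

\end{thebibliography}

\end{document}
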